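\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sR}{\mathsf{R}}

\title{Braids, Continuants, and Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Shen, and Weng proved that a positive braid Legendrian link that is not of type ADE has infinitely many exact Lagrangian fillings up to Hamiltonian isotopy. We give a short proof that uses no theorem on cluster algebras. An extremal argument reduces the problem to braids whose quiver is a tree. For these braids, Euler's identity for continuants shows that K\'alm\'an's loop moves one Reeb chord through infinitely many primes in the coordinate ring of the augmentation variety.
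\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new solution of the infinite-filling problem for positive braid Legendrian links. The existing solutions distinguish fillings by their cluster seeds. We show that one Reeb chord and unique factorization are enough. Once the standard Floer theory of exact Lagrangian cobordisms is granted, the proof consists of matrix identities and a short argument about words.

\subsection{Context}
The first Legendrian links with infinitely many fillings were found by Casals and Gao \cite{CG22}. Further families appear in \cite{CZ22,CN22}. The general case of positive braids was settled by Gao, Shen, and Weng \cite{GSW24} as the last of three main results. They first construct a cluster structure on the augmentation variety, through double Bott--Samelson cells. They then match a class of fillings with cluster seeds, and separate seeds using scattering diagrams. Finally, they combine Donaldson--Thomas transformations, the frieze varieties of \cite{LLMSS20}, and a long case analysis.

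A second proof follows from the finite type classification \cite{FZ03} and the theorem of Casals and Gao that every seed comes from a filling \cite{CG24}. That theorem rests on the cluster structure, Lagrangian disk surgery, and rigid quivers with potential.

\subsection{Infinitely Many Exact Lagrangian Fillings}
Let $\beta=s_{i_1}\cdots s_{i_l}$ be a positive braid word on $n$ strands. Let $\Lambda_\beta$ be the Legendrian link in the standard contact $\mathbb{R}^3$ whose front is the rainbow closure of $\beta$. Fillings are embedded, oriented, exact Lagrangian surfaces in the symplectization.

The occurrences of $s_i$ form the $i$th \emph{level} of $\beta$. A \emph{brick} is a pair $(a,a')$ of positions of consecutive letters on one level. The quiver $Q_\beta$ has the bricks as vertices, and arrows
\begin{itemize}
\item $(a,a')\to(a',a'')$ along each level;
\item $(c,c')\to(a,a')$ if the two bricks lie on adjacent levels and $a<c<a'<c'$.
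\end{itemize}
This is the unfrozen part of the quiver in \cite{GSW24}. The word $\beta$ is of \emph{finite type} if $Q_\beta$ is mutation equivalent to a disjoint union of ADE quivers, and of \emph{infinite type} otherwise.

\begin{thm}[{\cite[\S1.5]{GSW24}}]\label{main}
If $\beta$ is of infinite type, then $\Lambda_\beta$ has infinitely many exact Lagrangian fillings, no two of which are Hamiltonian isotopic.
\end{thm}

As in \cite{GSW24}, our fillings are \emph{admissible}. This means that they are built from disks, saddles at crossings of the braid, braid relations, and cyclic rotations $s_i\gamma\leftrightarrow\gamma s_i$.

\begin{defn}
Two words are \emph{equivalent} if they are related by braid relations and cyclic rotations. A word $\beta$ \emph{dominates} $\gamma$ if equivalences and deletions of letters turn $\beta$ into $\gamma$.

A \emph{syllable} is a maximal run of equal letters. A \emph{tree word} is a word whose nonempty levels are consecutive, and in which any two adjacent nonempty levels form a subword with exactly four syllables.
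\end{defn}

The quiver of a tree word is a tree: each level is a path, and adjacent levels are joined by exactly one arrow. We call the word \emph{non-Dynkin} if this tree is not an ADE diagram.

\begin{exmp}\label{forbidden}
The words
\[
s_i^2s_{i+1}^2s_i^2s_{i+1}^2\qquad\text{and}\qquad s_1s_3s_2^2s_1s_3s_2^2
\]
are non-Dynkin tree words. The first tree has two vertices of degree three, and the second has a vertex of degree four.
\end{exmp}

The \emph{chart} of a filling is the set of augmentations that it induces. It is a Hamiltonian isotopy invariant. Theorem \ref{main} is therefore a consequence of three statements about charts of admissible fillings.
\begin{enumerate}
\item Having infinitely many charts passes from a word to any word that dominates it (Proposition \ref{charts}).
\item A non-Dynkin tree word has infinitely many charts (Proposition \ref{growth}).
\item Every word of infinite type dominates a non-Dynkin tree word (Proposition \ref{reduction}).
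\end{enumerate}

\subsection{Relation to Earlier Work}
This three-step plan and the use of the full cyclic rotation are due to \cite{GSW24}. What changes is the proof of each step.

In (1), we need only that the saddle map is triangular with respect to the heights of Reeb chords. This idea comes from Casals and Ng \cite{CN22}.

In (2), we never identify a chart. We use only that it is dense and that one Reeb chord has no zero on it. The recurrence that we obtain is the frieze recurrence of \cite{ARS10}, whose growth is studied by spectral methods there and in \cite{LLMSS20}. Lemma \ref{dual} is a matrix form of the fact that the full rotation is the square of the Donaldson--Thomas transformation \cite{SW21,GSW24}. Hughes \cite{Hug23} related the rotation to Euler's identity for braids on two strands.

In (3), we examine the two ends of one extremal word. This replaces the induction on the number of strands and most of the cases in \cite{GSW24}. The words of Example \ref{forbidden} and the treatment of two-level subwords are taken from there. Forbidden subwords of this kind go back to Baader \cite{Baa13}.

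The first two main results of \cite{GSW24} are not used. Appendix \ref{app} shows that our minors also give a short proof of the first, the cluster structure. We do not reprove the second, which matches admissible fillings with seeds.

\section{Augmentation Varieties and Charts}

\subsection{Augmentation Varieties}
Fix an algebraically closed field $\F$ of characteristic $2$. Let $Z_i(b)$ be the $n\times n$ identity matrix with the block $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$ inserted in rows and columns $i,i+1$. Let $\Delta_i(g)$ be the upper left $i\times i$ minor of a matrix $g$. For $x\le y$, put
\[
M(x,y)=Z_{i_{x+1}}(b_{x+1})\cdots Z_{i_y}(b_y),\qquad \Delta_i(x,y)=\Delta_i(M(x,y)).
\]
We will use two elementary properties.
\begin{enumerate}
\item[(M1)] $\Delta_i(g)$ is unchanged when $g$ is multiplied on either side by $Z_j(b)$ with $j\ne i$, on the left by a lower unitriangular matrix, or on the right by an upper unitriangular matrix.
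\item[(M2)] $\Delta_i(gZ_i(b))$ equals $b\,\Delta_i(g)$ plus a minor of $g$.
\end{enumerate}
They imply that each $\Delta_i(x,y)$ is a nonzero polynomial. They also imply that the $l$ polynomials
\[
A_k=\Delta_{i_k}(0,k),\qquad 1\le k\le l,
\]
generate the field $\F(b_1,\dots,b_l)$, and hence are algebraically independent.

We draw $\Lambda_\beta$ in Ng's resolution \cite{Ng03}, with a marked point $t_j$ at the $j$th right cusp from the inside. The Reeb chords are the crossings $b_1,\dots,b_l$, of degree $0$, and one chord of degree $1$ at each right cusp.

The differential was computed by K\'alm\'an \cite{Kal05,Kal06}. The entries of $M=M(0,l)$ count partial disks running from a left cusp to the right end of the braid. The differential of the $j$th cusp is $t_j^{-1}+M_{jj}$, and extending the disks past this cusp replaces $M_{pq}$ by $M_{pq}+M_{pj}t_jM_{jq}$. This is Gaussian elimination. An augmentation is thus a point $b\in\F^l$ at which
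\[
M(0,l)=\sL\sD\sU,\qquad \sD=\mathrm{diag}(t_1^{-1},\dots,t_n^{-1}),
\]
with $\sL$ lower and $\sU$ upper unitriangular. In other words, the augmentation variety is
\[
X(\beta)=\{b\in\F^l : f_i(b)\ne0\text{ for all }i\},\qquad f_i=\Delta_i(0,l).
\]
Its coordinate ring $\cO(X(\beta))$ is a localization of a polynomial ring, so it has unique factorization.

\subsection{Charts of Admissible Fillings}
The marked points cut $\Lambda_\beta$ into $n$ arcs. A \emph{framed local system} on a cobordism is a rank one $\F$-local system with a trivialization over each arc of its ends.

We use the theorem of Ekholm, Honda, and K\'alm\'an \cite{EHK16}, with coefficients as in \cite[\S3]{CN22}. Take an exact Lagrangian cobordism of Maslov number zero with a framed local system. Take an augmentation of its negative end whose values on the marked points are the holonomies across them. Counting rigid holomorphic disks, weighted by their boundary holonomy, produces an augmentation of the positive end with the same property. Up to homotopy of augmentations, this construction respects concatenation and is invariant under Hamiltonian isotopy. For the trace of a Legendrian isotopy, it is given by Chekanov's maps for the Reidemeister moves \cite{Che02}.

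Since $\Lambda_\beta$ has no chord of negative degree, homotopic augmentations of $\Lambda_\beta$ are equal.

\begin{defn}
The \emph{chart} $\Ch(L)\subset X(\beta)$ of an admissible filling $L$ of $\Lambda_\beta$ is the set of augmentations induced by all framed local systems on $L$.
\end{defn}

Hamiltonian isotopic fillings have the same chart. An equivalence of words is realized by a Legendrian isotopy, so it induces an isomorphism of augmentation varieties that takes charts to charts. We need more information about two cobordisms.

\medskip
\noindent\textbf{(I) Cyclic Rotation.}
This isotopy carries the first crossing through the left cusps, along the top of the front, and through the right cusps.

\begin{lem}\label{rotation}
Let $\beta=s_i\gamma$ and $M(0,l)=\sL\sD\sU$. The rotation induces the isomorphism
\[
\rho:X(s_i\gamma)\to X(\gamma s_i),\qquad (b_1,\dots,b_l)\mapsto(b_2,\dots,b_l,b_{l+1}),\qquad b_{l+1}=\sU_{i,i+1}.
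\]
If $M(1,l+1)=\sL'\sD'\sU'$ is the new factorization and $c_1=\sL_{i+1,i}$, then
\begin{equation}\label{step}
Z_i(b_1)^{-1}\sL=\sL'Z_i(c_1).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma=Z_i(0)$, and define $b_{l+1}$ and $c_1$ as stated. One row or column operation clears the entries $\sU_{i,i+1}$ and $\sL_{i+1,i}$. It follows that $\sigma\sU Z_i(b_{l+1})$ is upper unitriangular, and that the matrix $\sL'$ defined by \eqref{step} is lower unitriangular. Now
\[
M(1,l+1)=\sL'\cdot Z_i(c_1)\sD\sigma\cdot\sigma\sU Z_i(b_{l+1}),
\]
and the middle factor is upper triangular with diagonal $\sigma\sD\sigma$. So the stated formula maps into $X(\gamma s_i)$, satisfies \eqref{step}, and has $\sD'=\sigma\sD\sigma$.

The geometric map fixes $b_2,\dots,b_l$ by \cite[Proposition 8.2]{Kal05}. The marked points do not alter this. Indeed, Chekanov's maps change only chords that take part in a move or have nonzero differential. A disk with its positive corner at a crossing of $\gamma$ extends to the left between two strands of the braid. During the isotopy it could close up only by passing between strands $i$ and $i+1$ just to the left of $b_1$, and it cannot get there without ending at $b_1$ in a second positive corner. So there is no such disk.

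The isotopy exchanges the right cusps $i$ and $i+1$, together with their marked points. Hence the geometric map also has $\sD'=\sigma\sD\sigma$. This prescribes $\Delta_i(1,l+1)$, which by (M2) determines the last coordinate wherever $\Delta_i(1,l)\ne0$. The two maps agree on a dense set, so they are equal.
\end{proof}

\medskip
\noindent\textbf{(II) Saddle Cobordism.}
Since rotations are available, it is enough to resolve the first crossing.

\begin{lem}\label{saddle}
There are a saddle cobordism $S$ from $\Lambda_\gamma$ to $\Lambda_{s_i\gamma}$ and an injective morphism $\psi:X(\gamma)\times\F^\times\to X(s_i\gamma)$ such that $b_1\circ\psi$ is the projection to $\F^\times$, and
\[
\Ch(L\cup S)=\psi\big(\Ch(L)\times\F^\times\big)
\]
for every admissible filling $L$ of $\Lambda_\gamma$.
\end{lem}

\begin{proof}
In Ng's resolution we may let the heights of the chords grow rapidly from left to right. The height of $b_1$ can then be shrunk to zero while all areas stay positive, so $b_1$ is contractible. Resolving it gives a saddle $S$, which is a cylinder over $\Lambda_\gamma$ with one band attached \cite[\S6.5]{EHK16}.

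Frame each arc of the positive end so that it agrees with the corresponding arc of the negative end at the left cusp. A framed local system on $L\cup S$ is then a framed local system on $L$ together with the holonomy $p\in\F^\times$ across the band. The disk count for $S$ defines a morphism $\psi$ with the stated effect on charts.

Write $b_2,\dots,b_l$ for the coordinates of $X(\gamma)$. Orienting the band suitably, we have
\[
\psi^*b_1=p,\qquad \psi^*b_k=u_kb_k+g_k(b_2,\dots,b_{k-1})\quad(k\ge2),
\]
where $u_k$ is a holonomy on $S$ and the coefficients of the polynomial $g_k$ are sums of holonomies. This triangularity is a general feature of saddle maps; see the proof of \cite[Proposition 7.5]{CN22}. The reason is as follows. Following \cite[\S6.5]{EHK16}, insert a small dip on each side of $b_1$, which makes $b_1$ simple. Then resolve $b_1$ and remove the dips. Each step changes $b_k$ only by a unit and by terms built from polygons whose positive corners are $b_k$ and possibly a chord of negligible height. Since polygons have positive area, these terms involve only chords lower than $b_k$.

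The values of $t_j$ at the two ends differ by powers of $p$, and every holonomy on $S$ is a monomial in $p$ and the $t_j$. So a point of the image determines $p$, then all holonomies, and then $b_2,b_3,\dots$ in turn.
\end{proof}

\begin{prop}\label{charts}\leavevmode
\begin{enumerate}
\item If $\beta$ dominates $\gamma$ and $\Lambda_\gamma$ has infinitely many charts, then so does $\Lambda_\beta$.
\item For every nonempty word $\beta$, there is an admissible filling $L_0$ whose chart contains a dense open subset of $X(\beta)$ and contains no zero of $b_1$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), any deletion is a deletion of the first letter up to rotations. Since $\psi$ is injective, $\Ch(L\cup S)$ determines $\Ch(L)$.

For (2), resolve the crossings from left to right and fill the resulting unlink with disks. The augmentation variety of the empty word is a point. Each $\psi$ is an injective morphism between irreducible varieties of the same dimension, so the image of a dense open set contains a dense open set. Finally, $b_1=p\ne0$ on the chart.
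\end{proof}

\section{Infinitely Many Fillings for Tree Words}

\subsection{Two Identities}
For a brick $j=(a,a')$ on level $i$, put
\[
x_j=\Delta_i(0,a),\qquad x'_j=\Delta_i(a,l).
\]
The $x_j$, together with the $f_i$ of the nonempty levels, are exactly $A_1,\dots,A_l$. On an empty level, $f_i=1$.

\begin{lem}\label{euler}
Let $\beta$ be a tree word and let $i$ be a nonempty level. Then $f_i$ is irreducible, and every brick $j$ on level $i$ satisfies the polynomial identity
\begin{equation}\label{frieze}
x_jx'_j=f_i+\prod_{k\to j}x_k\prod_{j\to k}x'_k.
\end{equation}
\end{lem}

\begin{proof}
Let $a_1<\dots<a_m$ be the positions of $s_i$. For $j=(a_p,a_{p+1})$, let $w_p$ be the product of those factors in \eqref{frieze} that come from the levels $i\pm1$. We claim that $\Delta_i(a_p-1,a_q)$ is the upper left entry $K_{p,q}$ of
\begin{equation}\label{continuant}
\begin{pmatrix}b_{a_p}&1\\1&0\end{pmatrix}
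\begin{pmatrix}1&0\\0&w_p\end{pmatrix}
\begin{pmatrix}b_{a_{p+1}}&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}1&0\\0&w_{q-1}\end{pmatrix}
\begin{pmatrix}b_{a_q}&1\\1&0\end{pmatrix}.
\end{equation}

At most one brick $j$ on level $i$ contains letters $s_{i-1}$. So the factors of $M(a_p-1,a_q)$ of index less than $i$ can be commuted into a single factor $P$, placed in $j$. If no such brick lies between $a_p$ and $a_q$, then $P$ commutes to the outside and can be dropped by (M1). In the same way, the factors of index greater than $i$ form a single factor $P'$.

Let the product act on $\bigwedge^i\F^n$, and put
\[
e=e_1\wedge\dots\wedge e_i,\qquad e'=e_1\wedge\dots\wedge e_{i-1}\wedge e_{i+1}.
\]
The minor is the diagonal entry at $e$. The matrix $Z_i(b)$ acts on the span of $e,e'$ by $\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$. The factor $P$ fixes $e$, and sends $e'$ to $\Delta_{i-1}(P)e'$ plus basis vectors that omit one of $e_1,\dots,e_{i-1}$. All other factors preserve the span of such vectors, so they do not contribute. Likewise, $P'$ fixes $e$ and sends $e'$ to $\Delta_{i+1}(P')e'$ plus basis vectors involving some $e_t$ with $t>i+1$, which do not contribute either.

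Let $k$ be the brick on level $i-1$ joined to $j$. The subword on levels $i-1,i$ has two $s_{i-1}$-syllables, and one of them lies inside $j$. If it is the first, then $k\to j$ and $\Delta_{i-1}(P)=x_k$ by (M1). If it is the second, then $j\to k$ and $\Delta_{i-1}(P)=x'_k$. The same holds for $P'$, and the claim follows.

Splitting \eqref{continuant} at a diagonal factor gives Euler's identity
\[
K_{1,m}=K_{1,p}K_{p+1,m}+w_pK_{1,p-1}K_{p+2,m},
\]
where an empty $K$ equals $1$. By (M1), this is \eqref{frieze}.

The $w_p$ are nonzero and do not involve the variables of level $i$. Work over the field of rational functions in the other variables. The recurrence $K_{1,q}=b_{a_q}K_{1,q-1}+w_{q-1}K_{1,q-2}$ shows that consecutive $K_{1,q}$ are coprime. So $f_i=K_{1,m}$ is linear in $b_{a_m}$ with coprime coefficients, and is irreducible over that field. Its coefficient of $b_{a_1}\cdots b_{a_m}$ is $1$, so it is irreducible over $\F$ by Gauss's lemma.
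\end{proof}

Iterating Lemma \ref{rotation} gives regular functions $b_k$ and $c_k$ on $X(\beta)$ for all $k\ge1$, attached to the letters of the infinite word $\beta\beta\beta\cdots$. The \emph{full rotation} $\sR=\rho^l$ is an automorphism of $X(\beta)$, and $b_k\circ\sR=b_{k+l}$. Each $\Delta_i(x,x+l)$ is a unit of $\cO(X(\beta))$. Write $M^c$ and $\Delta_i^c$ for the products and minors formed with $c$ in place of $b$.

\begin{lem}\label{dual}
For $0\le x\le y\le x+l$, we have
\[
\Delta_i^c(x,y)=\Delta_i(y,x+l)/\Delta_i(x,x+l).
\]
\end{lem}

\begin{proof}
Write $M(x,x+l)=\sL_x\sD_x\sU_x$. The matrices $Z_i(c)$ are symmetric, so iterating \eqref{step} gives $M(x,y)^{-1}\sL_x=\sL_y\,M^c(x,y)^{T}$. Therefore
\[
M(y,x+l)=M(x,y)^{-1}\sL_x\sD_x\sU_x=\sL_y\,M^c(x,y)^{T}\,\sD_x\sU_x.
\]
Apply $\Delta_i$ to both sides.
\end{proof}

\subsection{Growth under the Full Rotation}

\begin{prop}\label{growth}
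Let $\beta$ be a non-Dynkin tree word, and let $L_0$ be as in Proposition \ref{charts}. The charts $\sR^t(\Ch(L_0))$, $t\ge0$, are pairwise distinct.
\end{prop}

\begin{proof}
For a brick $j=(a,a')$ on level $i$ and $t\ge0$, put
\[
x_j(2t)=\Delta_i(tl,\,tl+a),\qquad x_j(2t+1)=\Delta_i(tl+a,\,tl+l).
\]
Apply \eqref{frieze} to $(b_{tl+1},\dots,b_{tl+l})$ and to $(c_{tl+1},\dots,c_{tl+l})$. By Lemma \ref{dual}, in the second case $x_j$ and $x'_j$ become $x_j(2t+1)$ and $x_j(2t+2)$ up to units, and $f_i$ becomes a unit. Hence, for every $t\ge0$,
\begin{equation}\label{recurrence}
x_j(t)\,x_j(t+1)=u+u'\prod_{k\to j}x_k(t)\prod_{j\to k}x_k(t+1),
\end{equation}
where $u,u'$ are units of $\cO(X(\beta))$ that depend on $j$ and $t$.

A connected graph whose adjacency matrix has spectral radius less than $2$ is an ADE diagram \cite[\S3.1]{BH12}. So the Perron--Frobenius theorem gives $\lambda\ge2$ and numbers $\delta_j>0$ with
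\[
\sum_{k\text{ adjacent to }j}\delta_k=\lambda\delta_j.
\]
Since $Q_\beta$ is a tree, there are integers $h_j\ge0$ with $h_k=h_j+1$ whenever $k\to j$. Define
\[
\varphi(0)=1,\qquad\varphi(1)=2,\qquad\varphi(s+2)=\lambda\varphi(s+1)-\varphi(s).
\]
The increments of $\varphi$ do not decrease, so $\varphi(s)\ge s+1$.

The $A_k$ are algebraically independent generators of the function field. We may therefore define a weighted degree on this field by
\[
\deg x_j(0)=\delta_j\varphi(h_j),\qquad\deg f_i=0.
\]
It is additive on products, and a sum of two elements of different degrees has the larger degree. The nonconstant $f_i$ are irreducible, so each unit of $\cO(X(\beta))$ is a scalar times a Laurent monomial in them. Thus units have degree zero.

We claim that
\begin{equation}\label{degree}
\deg x_j(t)=\delta_j\,\varphi(h_j+2t).
\end{equation}
Use induction on $h_j+2t$. In \eqref{recurrence}, put $s=h_j+2t$. Each factor of the double product has degree $\delta_k\varphi(s+1)$, so the double product has degree $\lambda\delta_j\varphi(s+1)>0$. The term $u$ has degree zero and cannot cancel it. Hence
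\[
\deg x_j(t+1)=\delta_j\big(\lambda\varphi(s+1)-\varphi(s)\big)=\delta_j\varphi(s+2),
\]
which proves \eqref{degree}.

Suppose that two of the charts coincide. Then $\sR^N$ preserves $\Ch(L_0)$ for some $N>0$. Choose a nonzero $g\in\cO(X(\beta))$ with $\{g\ne0\}\subset\Ch(L_0)$. If $j$ is the brick that starts at the first letter, then
\[
z_t:=b_1\circ\sR^{Nt}=x_j(2Nt).
\]
The function $z_t$ has no zero on $\Ch(L_0)$, so it divides a power of $g$ by the Nullstellensatz. The variable $b_1$ has positive degree, so it is not a unit, and it is therefore prime in $\cO(X(\beta))$. As $\sR$ is an automorphism, each $z_t$ is prime. But $g$ has only finitely many prime factors up to units. So $\deg z_t$ is bounded, which contradicts \eqref{degree}.
\end{proof}

\section{Reduction to Tree Words}

Equivalent words have mutation equivalent quivers. A braid move is one mutation, and a rotation mutates the bricks of one level in order; see \cite{SW21} or \cite{FPST22}. This is the only fact about mutation that we use.

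\begin{prop}\label{reduction}
Every word of infinite type dominates a non-Dynkin tree word.
\end{prop}

\subsection{Preparation}
We now write words on a circle. A \emph{gap} of level $i$ is the arc between two cyclically consecutive letters $s_i$. Levels $i$ and $i+1$ form at least four cyclic syllables exactly when $s_{i+1}$ occurs in at least two gaps of level $i$. This condition is symmetric in the two levels.

\begin{lem}\label{thin}
Suppose that each of $s_{i-1}$ and $s_{i+1}$ occurs in at least two gaps of level $i$. Then we can delete all but two letters $s_i$ so that both remaining gaps contain $s_{i-1}$ and $s_{i+1}$.
\end{lem}

\begin{proof}
Two gaps containing $s_{i-1}$ divide level $i$ into two nonempty sets. So do two gaps containing $s_{i+1}$. Some pair of letters is separated by both partitions. Otherwise, any two letters separated by the first would lie in the same part of the second, and the second would be trivial. Keep this pair.
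\end{proof}

\begin{lem}\label{cut}
Let $\gamma$ be a word on the levels $1,\dots,r$, with $r\ge2$. Suppose that any two adjacent levels form four cyclic syllables, and that each level $i$ has a gap $G_i$ containing both $s_{i-1}$ and $s_{i+1}$ (only $s_2$ if $i=1$, and only $s_{r-1}$ if $i=r$). Then $\gamma$ is equivalent to a tree word by commutations and rotations.
\end{lem}

\begin{proof}
Among the four syllables of levels $i$ and $i+1$, the gap $G_i$ surrounds an $s_{i+1}$-syllable and $G_{i+1}$ surrounds an $s_i$-syllable. These syllables are adjacent, so $G_i$ meets $G_{i+1}$.

Suppose that $G_1,\dots,G_i$ have a common point $x$, and take $y\in G_i\cap G_{i+1}$. The part of $G_i$ between $x$ and $y$ contains no $s_i$. Commute its letters of index greater than $i$ toward $x$, and its letters of index less than $i$ toward $y$. The point between the two groups lies in $G_1,\dots,G_{i+1}$.

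By induction, all the $G_i$ can be given a common point. Cutting the circle there splits no syllable of two adjacent levels, so the result is a tree word.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}
Let $\gamma$ be a counterexample of minimal length. Every equivalent word is one as well. Shift the indices so that the lowest and highest nonempty levels are $1$ and $r$. We have $r\ge2$, since a single level gives a quiver of type A. We call the two words of Example \ref{forbidden} \emph{forbidden}; $\gamma$ dominates neither.

In every word equivalent to $\gamma$, any two levels $i,i+1$ with $1\le i<r$ form at least four cyclic syllables. Otherwise, after a rotation, no arrow joins them. The quiver is then the disjoint union of the quivers of two proper subwords. One of these is of infinite type, and it is a shorter counterexample.

Call a word equivalent to $\gamma$ \emph{extremal} if its triple of letter counts
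\[
(\#s_1,\ \#s_2,\ \#s_r)
\]
is lexicographically least. Assume that $\gamma$ is extremal. A gap of level $2$ is \emph{outer} if it contains $s_1$, and \emph{inner} otherwise. The outer gaps divide level $2$ into $m\ge2$ \emph{blocks}. Steps (I) and (II) apply to every extremal word.

\medskip
\noindent\textbf{(I)} \emph{Every block has at least two letters, and no inner gap contains exactly one $s_3$.}

In the first case, commutations would produce a factor $s_1s_2s_1$, and a braid move would lower $\#s_1$. In the second case, they would produce $s_2s_3s_2$, and a braid move would lower $\#s_2$ without changing $\#s_1$.

\medskip
\noindent\textbf{(II)} \emph{If $r\ge3$, then $s_3$ occurs in exactly one outer gap and exactly one inner gap.}

The letter $s_3$ occurs in at least two gaps. If it occurs in two outer gaps, then (I) gives the forbidden subword $s_1s_3s_2^2s_1s_3s_2^2$. Suppose that it occurs in two inner gaps. Each of them contains $s_3^2$. If at least two letters $s_2$ separate them on each side, we get the forbidden subword $s_2^2s_3^2s_2^2s_3^2$. Otherwise they are neighboring gaps in one block, and $\gamma$ has the cyclic subword
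\[
s_1\,(s_2s_3^2s_2s_3^2s_2)\,s_1s_2^2=s_1\,(s_3s_2s_3^3s_2s_3)\,s_1s_2^2.
\]
The two bracketed braids are equal because both are $(s_2s_3s_2)s_3(s_2s_3s_2)$. Deleting $s_3^3$ leaves a forbidden word.

\medskip
\noindent\textbf{(III)} \emph{There are exactly two blocks.}

If $m\ge4$, or if $m=3$ and some outer gap contains two letters $s_1$, then deleting whole blocks produces $s_1^2s_2^2s_1^2s_2^2$. So suppose that $m=3$ and that each outer gap contains a single $s_1$. If two blocks have at least three letters, then $\gamma$ has the cyclic subword
\[
s_2^2\,(s_2s_1s_2)\,s_2^2s_1s_2^2s_1=s_2^2\,(s_1s_2s_1)\,s_2^2s_1s_2^2s_1,
\]
which contains $s_2^2s_1^2s_2^2s_1^2$. Hence two blocks $B,B'$ have exactly two letters. Let $B''$ be the third block.

Call a gap \emph{free} if it contains no $s_3$. Suppose that a block has two letters and its inner gap is free. After commutations, this block and its two neighboring letters $s_1$ form a factor $J=s_1s_2^2s_1$, which commutes with $s_2,s_4,s_5,\dots$. If an adjacent outer gap is also free, we can slide $J$ in that direction past one letter of the next block. The new word is again extremal.

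If the outer gap between two blocks of size two is free, then by (II) one of these blocks can be slid into the other. This leaves a block of size one, contrary to (I). So the gap between $B$ and $B'$ contains $s_3$. By (II) the other two outer gaps are free, and therefore $B''$ has at least three letters.

The first and last inner gaps of $B''$ are thus distinct, and only one inner gap of $\gamma$ contains $s_3$. After possibly exchanging the names of $B$ and $B'$, the inner gap of $B$ and the nearest inner gap of $B''$ are both free. Slide $B$ past one letter of $B''$. In the resulting extremal word no outer gap contains $s_3$, contrary to (II). This proves (III).

\medskip
If $r\le3$, then (II), (III), and Lemma \ref{cut} show that $\gamma$ is equivalent to a tree word. That word is of infinite type, so it is non-Dynkin. This is a contradiction, and so $r\ge4$.

\medskip
\noindent\textbf{(IV)} \emph{If $r\ge4$, then $\gamma$ dominates a tree word with two branch vertices.}

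The move $s_rs_{r-1}s_r\to s_{r-1}s_rs_{r-1}$ changes neither $\#s_1$ nor $\#s_2$. As in (I), the letters $s_r$ therefore divide level $r-1$ into at least two groups, each of size at least two.

Apply Lemma \ref{thin} to the levels $3,\dots,r-2$ in turn. On level $r-1$, choose two letters that separate two gaps containing $s_{r-2}$. If they lie in the same group, add two letters from another group. If not, add one more letter from each of their groups. Keep only these four letters on level $r-1$, and two letters on level $r$, so that the top two levels read $s_rs_{r-1}^2s_rs_{r-1}^2$.

Any two adjacent levels now form exactly four cyclic syllables. For the two lowest pairs this uses (III) and (II). Each level $2,\dots,r-2$ has a gap containing both neighboring generators.

If level $r-1$ has no such gap, then $s_{r-2}$ occurs only in its two gaps without $s_r$. In that case, replace both factors $s_{r-1}s_rs_{r-1}$ by $s_rs_{r-1}s_r$. The top two levels become $s_{r-1}s_r^2s_{r-1}s_r^2$, the numbers of syllables are unchanged, and both gaps of level $r-1$ contain $s_{r-2}$ and $s_r$.

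Lemma \ref{cut} now gives a tree word. Both blocks on level $2$ have at least two letters. So the brick between them has two neighbors on level $2$ and one on level $1$. For the same reason, level $r-1$ or level $r$ has a vertex of degree at least three. An ADE diagram has at most one such vertex, so this tree word is non-Dynkin. This final contradiction proves the proposition.\qed

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduction}, $\beta$ dominates a non-Dynkin tree word $\gamma$. By Proposition \ref{growth}, following $L_0$ by $t$ full rotations gives admissible fillings of $\Lambda_\gamma$ with pairwise distinct charts. By Proposition \ref{charts}, $\Lambda_\beta$ has infinitely many charts as well. Fillings with distinct charts are not Hamiltonian isotopic.
\end{proof}

\appendix
\section{The Cluster Structure}\label{app}

This appendix is not needed above. It recovers the result of \cite[\S1.2]{GSW24} from the minors $\Delta_i(x,y)$. The mutation sequence is that of \cite{SW21}, and the last step is the two-cluster argument of \cite{GLS13}.

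Let $k^+$ be the next position on the level of $k$, or $\infty$ if there is none. The quiver $\widehat Q_\beta$ has vertices $1,\dots,l$, and $k$ is frozen if $k^+=\infty$. Its arrows are $k\to k^+$, and $j\to k$ whenever the levels are adjacent and $k<j<k^+<j^+$. Arrows between frozen vertices play no role.

\begin{thm}
For every word $\beta$, the ring $\cO(X(\beta))$ equals both the cluster algebra and the upper cluster algebra over $\F$ of the seed $(\widehat Q_\beta,(A_k))$, with frozen variables inverted. Each $b_k$ is a cluster variable.
\end{thm}

\begin{proof}
Let $a<c$ be positions on level $i$. Expanding in $b_a,b_c$ and applying the Desnanot--Jacobi identity to $M(a,c-1)$ gives
\begin{equation}\label{jacobi}
\Delta_i(a-1,c-1)\,\Delta_i(a,c)=\Delta_i(a-1,c)\,\Delta_i(a,c-1)+\Delta_{i-1}(a,c)\,\Delta_{i+1}(a,c),
\end{equation}
where $\Delta_0=\Delta_n=1$.

We first show by induction on $c$ that $\Delta_i(a-1,c)$ is irreducible and involves $b_a$, starting from $\Delta_i(a-1,a)=b_a$. It is linear in $b_c$, with irreducible leading coefficient $\Delta_i(a-1,c-1)$, which involves $b_a$. If it were reducible, this coefficient would divide it, and hence would divide the last term of \eqref{jacobi}. That term is nonzero and does not involve $b_a$, a contradiction. The first and last variables in $\Delta_i(a-1,c)$ are $b_a$ and $b_c$, so different pairs $(a,c)$ give different primes.

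Now let $i=i_1$, with positions $1=a_1<\dots<a_m$. On each adjacent level, let $j(p)$ be the last position before $a_p$, omitted if there is none. The arrows between $a_p$ and that level are $j(p+1)\to a_p\to j(p)$, and they cancel if $j(p)=j(p+1)$.

Mutate at $a_1,\dots,a_{m-1}$ in order. The mutation at $a_{p-1}$ creates an arrow $j(p)\to a_p$, which cancels $a_p\to j(p)$. So when we reach $a_p$, its outgoing arrows go to $a_{p\pm1}$ and its incoming arrows come from the vertices $j(p+1)$. The exchange relation is \eqref{jacobi} with $(a,c)=(1,a_{p+1})$, and the new variable is $\Delta_i(1,a_{p+1})$. After the next mutation, the arrows between $a_p$ and an adjacent level are $j(p+2)\to a_p\to j(p+1)$.

Renaming $a_p$ as $a_{p+1}$, we obtain the seed of $s_{i_2}\cdots s_{i_l}$ together with the old vertex $a_m$, up to arrows that meet no mutable vertex of the smaller seed. By iteration, each $b_k=\Delta_{i_k}(k-1,k)$ is a cluster variable, and the $\Delta_{i_k}(k-1,l)$ form a cluster.

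Thus $\cO(X(\beta))$ lies in the cluster algebra, which lies in the upper cluster algebra by the Laurent phenomenon \cite{FZ02}. An element of the upper cluster algebra is a Laurent polynomial in both the initial and the final cluster. These two sets of primes share only the $f_i$. By unique factorization, the element lies in $\cO(X(\beta))$. For the same reason, the two cluster tori cover $X(\beta)$ up to codimension two.
\end{proof}

\end{document}
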